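\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\co}{\mathrm{cor}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}
\title[Path integrals for Coulomb systems]{On the time-step error of path integral Monte Carlo: the case of Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time-step error of path integral Monte Carlo is determined for periodic many-body Coulomb systems with arbitrary masses, charges and statistics. The pair-product action converges in trace norm with order $2$, and this order is sharp. For the partition function, the Kelbg and primitive actions have orders $1$ and $3/2$, with explicit leading terms. Two new actions with positive kernels, one local and one containing tamed three-body forces, attain every order below $2$ and $3$ respectively.

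\noindent {\it AMS subject classifications}: Primary 65C05; secondary 47D08, 81S40, 82B80.
\end{abstract}

\maketitle

\section{Introduction}

Path integral Monte Carlo replaces the Gibbs operator $e^{-\beta H}$, $H=H_0+V$, by the $n$-th power of an approximation of $e^{-\tau H}$, where $\tau=\beta/n$. We determine the order of the resulting error for the standard approximations used for Coulomb systems, and we construct approximations of higher order.

For smooth potentials, the primitive approximation $e^{-\tau V/2}e^{-\tau H_0}e^{-\tau V/2}$ has order $2$; see the survey \cite{ITsurvey} and, for partition functions, \cite{YZ}. For repulsive Coulomb potentials, the abstract theorem of \cite{ITTZ} gives order $1$ in operator norm. Error bounds in trace norm and for integral kernels were obtained for certain singular potentials in \cite{IT98,IT06}. The corresponding real-time problem is studied in \cite{Becker,Burgarth}.

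When attraction is present, $e^{-\tau V}$ is not locally integrable and the primitive approximation breaks down. Simulations then use either a regularised potential \cite{Kelbg,Filinov,Myrheim} or the pair-product action \cite{Barker,PC,Ceperley}, which multiplies exact two-body density matrices. The latter is the standard method for hydrogen and warm dense matter. To our knowledge, no error bound has been proved for it, and its order has remained unsettled. Formal expansions for smooth potentials give order $2$ \cite{Ceperley,YB}, while order $4$ is quoted for Coulomb systems in \cite{Bohme,Dornheim}. Formal expansions cannot decide the matter, since they contain $|\nabla V|^2$, which is not integrable. Theorem~\ref{thm:pp} shows that the order is $2$ and identifies the leading term.

The electron gas with both spin projections illustrates the effect of the singularity. Let $\rho>0$ be the sum over all pairs of the probability density of their separation at zero. In atomic units, Corollary~\ref{cor:local} gives, for the primitive approximation $Z_n$ of the partition function $Z$,
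\[
Z_n/Z=1+2\pi^{-1/2}\zeta(3/2)\,\rho\,\beta\tau^{3/2}+O(\tau^{2-\eps}).
\]
Extrapolation in $\tau^2$ therefore does not remove the leading error. A single change of the potential at distances of order $\sqrt\tau$ does remove it, for charges of either sign.

Our constructions use several known ideas. Force corrections of the action go back to \cite{TI}, and the formal three-body error of the pair product is discussed in \cite{Ceperley}. We damp the forces by the taming of \cite{HJK}; correction terms of higher-order schemes are tamed in \cite{KS}. Tuning a potential at short distances is familiar from effective theories \cite{Lepage}. The zeta value arises as in the Euler--Maclaurin formula for a square-root singularity \cite{Navot}.

The following notation is used throughout. We write $\T=\R^3/L\mathbb Z^3$ and $\Omega=\T^N$, and identify functions on these tori with periodic functions. For $r\in\T$, $|r|$ is the distance to $0$, and $\jx=1+|\xi|$. The $L^2$ norm and the operator norm are denoted by $\|\cdot\|$, and the trace norm by $\|\cdot\|_\tr$. The Fourier transform on $\R^3$ is $\hat u(k)=\int e^{-ik\cdot r}u(r)\,dr$.

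\section{Main Results}

Let $g$ be the Ewald potential, that is, the mean-zero solution of $-\Delta g=4\pi(\delta_0-L^{-3})$ on $\T$. It is even and smooth away from $0$, and $g(r)-1/|r|$ is smooth for $|r|<L/2$. Fix $\beta>0$. The following two assumptions are always in force.

\begin{assumptionA}
There are $N$ particles with positions $x_i\in\T$, charges $e_i\ne0$ and constants $\lambda_i>0$ (half the inverse masses). There are finitely many fixed nuclei, possibly none, with charges $e'_\nu\neq0$ at distinct points $R_\nu\in\T$.
\end{assumptionA}

\begin{assumptionA}
The particles are divided into bosonic and fermionic species. Particles of one species have the same mass and charge. Different spin projections count as different species.
\end{assumptionA}

An \emph{interaction} $a$ is either a pair $i<j$ or a pair $(i,\nu)$. We set, respectively,
\[
(r_a,q_a,\lambda_a)=(x_i-x_j,\ e_ie_j,\ \lambda_i+\lambda_j)
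\quad\text{or}\quad (x_i-R_\nu,\ e_ie'_\nu,\ \lambda_i),
\]
and order the interactions arbitrarily. Let $\Lambda$ be the diagonal $3N\times3N$ matrix with blocks $\lambda_iI_3$, and put
\[
H_0=-\sum_i\lambda_i\Delta_i,\qquad V_a=q_ag(r_a),\qquad V=\sum_aV_a,\qquad H=H_0+V.
\]
The operator $H$ is self-adjoint on $H^2(\Omega)$ and bounded below. Its semigroup has a bounded continuous kernel at positive times, given by the Feynman--Kac formula \cite{Simon}.

Let $\Sigma$ be the group of permutations within species, and let $\chi(\pi)$ be the sign of the fermionic part of $\pi$. Put $\Pi u(x)=|\Sigma|^{-1}\sum_\pi\chi(\pi)u(\pi x)$. We denote the kernel of $\Pi e^{-tH}$ by $K_t$, and set
\[
Z=\Tr\Pi e^{-\beta H},\qquad \varrho(x)=K_\beta(x,x)/Z.
\]
The density of $r_a$ under $\varrho$ is denoted by $\rho_a$.

\begin{remark}\label{rem:coord}
Call $a\ne b$ \emph{parallel} if they couple the same particle to two different nuclei. The sets $\{r_a=0\}$ and $\{r_b=0\}$ are then a positive distance apart. If $a\ne b$ are not parallel, then $r_a,r_b$ extend to affine, measure-preserving coordinates on $\Omega$ in which each $r_c$ is a constant plus a non-empty signed sum of distinct coordinates. To see this, represent all nuclei by one extra vertex and choose a spanning tree containing the edges $a$ and $b$.
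\end{remark}

Let $\xi\sim N(0,2\Lambda)$, and let $B$ be an independent Brownian bridge with covariance $2(s\wedge s'-ss')\Lambda$. Write $E_B$ for expectation over $B$ alone, and define
\[
I_a=\tau\int_0^1V_a\big(x+\sqrt\tau(s\xi+B_s)\big)\,ds .
\]
A multiplier $m(x,\xi)$ defines the operator $u\mapsto E[m(x,\xi)u(x+\sqrt\tau\xi)]$. The exact step $S=e^{-\tau H}$ and the \emph{pair-product} step $T_\pp$ have the multipliers
\[
m_\ex=E_B\prod_ae^{-I_a},\qquad m_\pp=\prod_aE_Be^{-I_a}.
\]
The factor $E_Be^{-I_a}$ is the ratio of the heat kernel of $-\lambda_a\Delta+q_ag$ on $\R^3$ to the free heat kernel. Next, put
\[
f_a=\nabla V_a,\qquad f_a^\tau=\frac{f_a}{1+\lambda_a\tau|\nabla g(r_a)|},
\]
\[
Q=\frac16\sum_{a<b}f_a\cdot\Lambda f_b,\qquad Q_\tau=\frac16\sum_{a<b}f_a^\tau\cdot\Lambda f_b^\tau .
\]
The \emph{corrected} step is $T_\co=e^{\tau^3Q_\tau/2}\,T_\pp\, e^{\tau^3Q_\tau/2}$.

The local actions are defined by a radial measurable profile $\phi$ on $\R^3$. We write $\eta(r)=\phi(r)-1/|r|$ and assume the following.

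\begin{assumptionA}\label{as:profile}
Either {\rm(a)} $\phi$ is bounded and $|\eta(r)|\le C|r|^{-1}(1+|r|)^{-4}$, or {\rm(b)} $\eta=0$ and all $q_a$ are positive.
\end{assumptionA}

Put $\ell_a=\sqrt{\lambda_a\tau}$, $y_a(r)=\ell_a^{-1}\eta(|r|/\ell_a)$ and $g_a=g+y_a$ on $\T$, and let
\[
U_a=q_ag_a(r_a),\qquad U=\sum_aU_a,\qquad T_\phi=e^{-\tau U/2}e^{-\tau H_0}e^{-\tau U/2}.
\]
Case (b) is the primitive action. All these step operators are self-adjoint, commute with $\Pi$ and have positive kernels. We write $Z_n^\pp=\Tr\Pi T_\pp^n$, and similarly $Z_n^\co$ and $Z_n^\phi$.

\begin{remark}
Below, $\eps\in(0,1)$ is arbitrary and $n$ is large. Constants $C$ and $O$-terms may depend on the system, $\beta$, $\phi$, $\eps$ and any fixed exponents, but not on $n$. Fixed multiples of $\eps$ in error exponents are renamed $\eps$.
\end{remark}

\begin{theorem}\label{thm:pp}
The pair-product action satisfies $\|T_\pp^n-e^{-\beta H}\|_\tr\le Cn^{-2}$ and
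\begin{equation}\label{eq:pp}
Z_n^\pp/Z=1-\beta\tau^2\int_\Omega Q\varrho\,dx+O(\tau^{3-\eps}).
\end{equation}
If $\sum_{\nu<\nu'}e'_\nu e'_{\nu'}g(R_\nu-R_{\nu'})\ne0$, then $\int Q\varrho\ne0$ for all $\beta$ outside a discrete subset of $(0,\infty)$. For these $\beta$ the order is exactly $2$.
\end{theorem}

\begin{theorem}\label{thm:cor}
The corrected action satisfies $\|T_\co^n-e^{-\beta H}\|_\tr\le Cn^{-2}$ and $Z_n^\co/Z=1+O(\tau^{3-\eps})$.
\end{theorem}

For the local actions, let $\mathcal L(s)=\frac12\coth\frac s2-\frac1s$ and $\hat\phi=4\pi|k|^{-2}+\hat\eta$, and define
\[
\alpha_1=\int_{\R^3}\eta\,dr,\qquad
\gamma=\frac1{(2\pi)^3}\int_{\R^3}\Big(\frac{|\hat\eta|^2}{|k|^2}+|\hat\phi|^2\mathcal L(|k|^2)\Big)dk,\qquad
\alpha_2=\gamma-\int_{\R^3}|r|\eta\,dr .
\]

\begin{theorem}\label{thm:local}
Under A-\ref{as:profile},
\[
Z_n^\phi/Z=1-\alpha_1\beta\tau\sum_aq_a\lambda_a\rho_a(0)+\alpha_2\beta\tau^{3/2}\sum_aq_a^2\lambda_a^{1/2}\rho_a(0)+O(\tau^{2-\eps}).
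\]
Moreover, $\rho_a(0)>0$ unless $a$ is a pair of identical fermions.
\end{theorem}

\begin{cor}\label{cor:local}
{\rm(i)} The Kelbg profile $\phi(r)=(1-e^{-|r|^2})/|r|+\sqrt\pi\operatorname{erfc}|r|$ has $\alpha_1=-2\pi/3$. Its order is exactly $1$ whenever $\sum_aq_a\lambda_a\rho_a(0)\neq0$.

{\rm(ii)} The primitive action has $\alpha_1=0$ and $\alpha_2=2\zeta(3/2)/\sqrt\pi$. Its order is exactly $3/2$ unless all interactions are between identical fermions.

{\rm(iii)} There is a unique $\kappa>0$ for which the bounded profile
\[
\phi(r)=\big(1-e^{-\kappa|r|}\cos\kappa|r|\big)/|r|
\]
has $\alpha_1=\alpha_2=0$ (numerically, $\kappa\approx1.66$). With this profile, $Z_n^\phi/Z=1+O(\tau^{2-\eps})$ for every system.
\end{cor}

\begin{remark}
The trace-norm bounds give order $2$ for the thermal average of every bounded observable. The proof of $\|T_\pp^n-e^{-\beta H}\|\le Cn^{-2}$ also applies on $\R^{3N}$ with $g=1/|r|$, hence to atoms and molecules. The correction $Q_\tau$ needs only $O(1)$ operations per interaction, since $12Q_\tau=|\Lambda^{1/2}\sum_a f_a^\tau|^2-\sum_a|\Lambda^{1/2}f_a^\tau|^2$.
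\end{remark}

\begin{remark}
The constants are not claimed to be uniform in $N$. The pair density matrices are those of the full periodic potential. Errors from tabulating them, from treating part of the Ewald sum by another rule, and from sampling are not considered.
\end{remark}

\section{Moment Bounds}

Put $w_a(x)=(1+|r_a(x)|^2/\tau)^{-1/2}$, and let $\|\cdot\|_p$ be the $L^p$ norm with respect to $B$. In the first lemma $\tau$ may be any number in $(0,\beta]$.

\begin{lemma}\label{lem:step}
For every $p\ge1$, uniformly in $x$, $\xi$ and $\tau$,
\begin{gather}
E_Be^{p|I_a|}\le C,\qquad \|I_a\|_p\le C\sqrt\tau,\label{eq:step1}\\
\|I_a-\tau V_a(x)1_{\{|r_a|\ge\sqrt\tau\}}\|_p\le C\sqrt\tau\, w_a^2\jx^2.\label{eq:step2}
\end{gather}
In particular, $\|I_a\|_p\le C\sqrt\tau\, w_a\jx^2$ and $\|I_a-E_BI_a\|_p\le C\sqrt\tau\, w_a^2\jx^2$.
\end{lemma}

\begin{proof}
Let $0\le s<s'\le1/2$. Given the bridge up to time $s$, the variable $r_a$ at time $s'$ is an isotropic Gaussian with variance comparable to $\tau(s'-s)$. The conditional mean of $|V_a|$ is thus at most $C(\tau(s'-s))^{-1/2}$. Integration over ordered times bounds the $j$-th moment of $\tau\int_0^{1/2}|V_a|\,ds$ by $j!\,(C\sqrt\tau)^j/\Gamma(1+j/2)$. Time reversal treats $[1/2,1]$, and \eqref{eq:step1} follows.

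Let $d=|r_a(x)|/\sqrt\tau$. If $d\le8\jx$, then \eqref{eq:step2} follows from \eqref{eq:step1}. Otherwise, on the event $\sup|B|\le d/8$, the distance $|r_a|$ stays above $|r_a(x)|/2$ along the path. Since $|\nabla g|\le C|r|^{-2}$, on this event
\[
|I_a-\tau V_a(x)|\le C\sqrt\tau\, d^{-2}(|\xi|+\sup|B|).
\]
The complementary event has probability at most $Ce^{-d^2/C}$, and there we use \eqref{eq:step1} and the Cauchy--Schwarz inequality.
\end{proof}

Let $X$ be the Brownian motion on $\Omega$ generated by $-H_0$, with filtration $(\mathcal F_t)$. Let $P_t$ be the semigroup of $\lambda_a\Delta$ on $\T$; its kernel is at most $Ct^{-3/2}$ for $t\le\beta$. By A-\ref{as:profile},
\begin{equation}\label{eq:y}
|y_a(r)|\le \frac{C}{|r|(1+|r|/\sqrt\tau)^4},\qquad \|y_a\|_{L^1}\le C\tau,\qquad \|y_a\|^2\le C\sqrt\tau .
\end{equation}
Define the quadrature errors
\[
\E_{a,j}=\tau U_a(X_{j\tau})-\int_{j\tau}^{(j+1)\tau}V_a(X_t)\,dt .
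\]

\begin{lemma}\label{lem:tail}
Assume A-\ref{as:profile}{\rm(a)}, and let $\delta=(\tau\log(1/\tau))^{1/2}$. For $l\le n$ and every starting point, $A=\sum_{j<l}\E_{a,j}$ satisfies $E\exp(|A|/(C\delta))\le C$.
\end{lemma}

\begin{proof}
Since $\phi$ is bounded, \eqref{eq:step2} and \eqref{eq:y} give $E_x\E_{a,0}^2\le C\tau w_a(x)^4$. As $\Delta g$ is a finite measure, $\|\partial_tP_tg\|_\infty\le Ct^{-3/2}$. Also $\|P_ty_a\|_\infty\le C\tau t^{-3/2}$. Hence $|E_x\E_{a,j}|\le C\sqrt\tau(1+j)^{-3/2}$, and the Markov property gives
\[
\Big|E\Big[\sum_{j\le i<l}\E_{a,i}\,\Big|\,\mathcal F_{j\tau}\Big]\Big|\le C\sqrt\tau .
\]
Expanding the square and using $E_xw_a(X_{j\tau})^2\le C/(1+j)$, we obtain
\[
E_xA^2\le\sum_{j<l}\big(E_x\E_{a,j}^2+C\sqrt\tau\,E_x|\E_{a,j}|\big)\le C\tau\sum_{j<n}\frac1{1+j}\le C\delta^2 .
\]
Apply this bound from the first grid point after $t$, and use \eqref{eq:step1} for the incomplete step. The continuous martingale $M_t=E[A|\mathcal F_t]$ then satisfies $E[(A-M_t)^2|\mathcal F_t]\le C\delta^2$. By continuity, the same holds at stopping times.

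The John--Nirenberg inequality \cite[Theorem 2.1]{Kazamaki} states that if $E[|M_\infty-M_\sigma|\,|\mathcal F_\sigma]\le b$ for all stopping times $\sigma$, then $E\exp(|M_\infty-M_0|/(8b))\le2$. Since $|M_0|\le C\sqrt\tau$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:rem}
Let $X_0$ be uniformly distributed and $\mathcal R_j=\tau(|r_a(X_{j\tau})|^{-1}-\ell_a^{-1})_+$. For $2\le p<3$, one has $E(\sum_{j<n}\mathcal R_j)^p\le C\tau^{(p+1)/2}$.
\end{lemma}

\begin{proof}
Direct integration gives $E\mathcal R_j^s\le C\tau^{(s+3)/2}$ for $1\le s<3$. The heat kernel bound gives $E[\mathcal R_i^s|\mathcal F_{j\tau}]\le C\tau^{s/2}(i-j)^{-3/2}$ for $i>j$. Thus $\mathcal R_{>j}=\sum_{j<i<n}\mathcal R_i$ has conditional mean at most $C\sqrt\tau$. Expanding its square shows that its conditional second moment is at most $C\tau$. Therefore
\[
E\Big(\sum_j\mathcal R_j\Big)^p\le p\sum_jE\,\mathcal R_j(\mathcal R_j+\mathcal R_{>j})^{p-1}\le Cn\tau^{(p+3)/2}.\qedhere
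\]
\end{proof}

\section{Proof of Main Results}

Let $(\psi_j)$ be a real orthonormal eigenbasis of $H$ in the range of $\Pi$, with eigenvalues $E_j$. Fix $c_0$ such that $H+c_0\ge1$.

\begin{lemma}\label{lem:hardy}
For $a\ne b$ and every $c$,
\[
\int_\Omega|r_a|^{-2}|r_b|^{-2}|r_c|^{\eps-1}dx<\infty,\qquad
\Big\|\frac{u}{|r_a||r_b|}\Big\|\le C\|u\|_{H^2}.
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $\sup_z\int_\T|r|^{-2}|r+z|^{\eps-1}dr<\infty$. If $a,b$ are not parallel, use the coordinates of Remark~\ref{rem:coord}. For the first claim, integrate first in a coordinate on which $r_c$ depends. For the second, apply Hardy's inequality in $r_a$ and then in $r_b$. If $a,b$ are parallel, use $|r_a|^{-1}|r_b|^{-1}\le C(|r_a|^{-1}+|r_b|^{-1})$.
\end{proof}

The next lemma is a form of Kato's cusp condition \cite{Kato}. It is proved by the factorisation of \cite{HHS}.

\begin{lemma}\label{lem:reg}
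The supremum and Lipschitz norms of $\psi_j$ grow at most polynomially in $E_j$. For $t\in[\beta/2,\beta]$, $K_t(x,x')$ is bounded and Lipschitz in $(t,x,x')$, and
\begin{equation}\label{eq:second}
|K_t(x+z,x)+K_t(x-z,x)-2K_t(x,x)|\le C|z|^{2-\eps}\sum_c|r_c(x)|^{\eps-1}.
\end{equation}
Moreover, $\rho_a$ is Lipschitz and
\begin{equation}\label{eq:cusp}
\tfrac12(\rho_a(r)+\rho_a(-r))=\rho_a(0)(1+q_a|r|/\lambda_a)+O(|r|^{2-\eps}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta$ on $\T$, smooth away from $0$ and equal to $|r|$ near $0$, and put $\Phi=\sum_aq_a\theta(r_a)/(2\lambda_a)$. Then $\nabla\Phi$ and $W=H_0\Phi+V-\nabla\Phi\cdot\Lambda\nabla\Phi$ are bounded. The function $u_j=e^{-\Phi}\psi_j$ solves
\[
H_0u_j=2\Lambda\nabla\Phi\cdot\nabla u_j+(E_j-W)u_j .
\]
Finitely many applications of the elliptic $W^{2,p}$ estimate and Sobolev embedding bound $\|u_j\|_{C^{1,1-\eps}}$ by a polynomial in $E_j+c_0$. Since $\sum_je^{-tE_j}<\infty$ for all $t>0$, we obtain
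\[
K_t(x,x')=e^{\Phi(x)+\Phi(x')}k_t(x,x'),
\]
where $k_t$ and $\partial_tk_t$ are bounded in $C^{1,1-\eps}$ for $t\in[\beta/2,\beta]$.

The second difference with increment $z$ of a factor $e^{s\theta(r)}$, $s$ fixed, is at most $C\min(|z|,|z|^2/|r|)\le C|z|^{2-\eps}|r|^{\eps-1}$. For a product of bounded Lipschitz functions, the second difference is bounded by a constant times the sum of those of the factors, plus $C|z|^2$. This proves \eqref{eq:second}.

For \eqref{eq:cusp}, take $r_a$ as a coordinate and remove the factor $e^{q_a\theta(r_a)/\lambda_a}$ from $\varrho$. The second difference of the remaining factors at $r_a=0$ is at most $C|r|^{2-\eps}(1+\sum_{c\ne a}|r_c|^{\eps-1})$. This is integrable over the other coordinates, because on $\{r_a=0\}$ each $r_c$, $c\neq a$, is either uniformly distributed or a non-zero constant.
\end{proof}

In the next three lemmas, $z=\sqrt\tau\xi$, $T$ is $T_\pp$ or $T_\co$, and $m$ is its multiplier. We set
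\[
D=T-S,\qquad G=1-e^{-\tau(H+c_0)},\qquad \omega^2=\sum_{a<b}w_a^2w_b^2 .
\]

\begin{lemma}\label{lem:local}
One has $|m-m_\ex|\le C\tau$, and $D=\tau GMG$ for an operator $M$ with $\|M\|\le C$. Moreover,
\begin{align}
m_\ex-m_\pp&=\sum_{a<b}\Cov_B(I_a,I_b)+\mathcal O_1,\label{eq:exp1}\\
m_\co-m_\pp&=\tfrac12\tau^3(Q_\tau(x)+Q_\tau(x+z))+\mathcal O_2,\label{eq:exp2}
\end{align}
where $E\int_\Omega(|\mathcal O_1|+|\mathcal O_2|)\,dx\le C\tau^{4-\eps}$.
\end{lemma}

\begin{proof}
Put $F_a=e^{-I_a}$ and $\tilde F_a=F_a-E_BF_a$. Lemma~\ref{lem:step} and comparison with an independent copy of $I_a$ give
\[
\|\tilde F_a\|_p\le C\sqrt\tau\min(1,w_a^2\jx^2),\qquad
\|\tilde F_a+I_a-E_BI_a\|_p\le C\tau w_a^3\jx^4 .
\]
Also $|E_BF_a-1|\le C\sqrt\tau\min(1,w_a\jx^2)$. In the expansion of the product, the terms with a single centred factor vanish, so that
\[
m_\ex-m_\pp=\sum_{|\mathcal J|\ge2}\Big(\prod_{c\notin \mathcal J}E_BF_c\Big)E_B\prod_{a\in \mathcal J}\tilde F_a ,
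\]
where $\mathcal J$ ranges over sets of interactions. Hence $|m_\ex-m_\pp|\le C\tau\min(1,\jx^4\omega(x)^2)$.

The taming gives $|f_a^\tau|\le Cw_a^2/\tau$, so $\tau^3|Q_\tau|\le C\tau\omega^2$. The ratio $w_a(x+z)/w_a(x)$ and its inverse are at most $C\jx$. For both choices of $T$ it follows that
\begin{equation}\label{eq:mult}
|m-m_\ex|\le C\tau\min\big(1,\jx^6\omega(x)\omega(x+z)\big).
\end{equation}
The same estimates, together with $\sqrt\tau\le Cw_c$, give \eqref{eq:exp1} and \eqref{eq:exp2} with remainders at most $C\tau^{3/2}\jx^6\omega^2\sum_cw_c$. By Lemma~\ref{lem:hardy}, $\int w_a^2w_b^2w_c\le C\tau^{2+(1-\eps)/2}$. This proves the bound on the remainders.

By \eqref{eq:mult} and the Cauchy--Schwarz inequality, $|(u',Du)|\le C\tau\|\omega u'\|\|\omega u\|$. Split $u=u_1+u_2$ spectrally according to whether $\tau(H+c_0)\le1$ or $\tau(H+c_0)>1$. Lemma~\ref{lem:hardy} and the boundedness of $\omega$ give
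\[
\|\omega u_1\|\le C\tau\|(H+c_0)u_1\|\le C\|Gu_1\|,\qquad \|\omega u_2\|\le C\|u_2\|\le C\|Gu_2\| .
\]
Thus $\|\omega u\|\le C\|Gu\|$, and $M=\tau^{-1}G^{-1}DG^{-1}$ is uniformly bounded.
\end{proof}

\begin{lemma}\label{lem:power}
One has $\|T^n-S^n\|_\tr\le C\tau^2$ and
\[
\Tr\Pi(T^n-S^n)=n\Tr\Pi DS^{n-1}+O(\tau^3).
\]
\end{lemma}

\begin{proof}
Since $\|D\|\le C\tau$, the spectrum of $T$ lies in $[-C\tau,1+C\tau]$, and $\|G-(1-T)\|\le C\tau$. For $j\le n$, the spectral theorem therefore gives
\begin{equation}\label{eq:smooth}
\begin{gathered}
\Big\|\sum_{i\le j}T^iG\Big\|\le C,\qquad \|T^jG\|\le\frac C{1+j},\\
\|T^j(1-T)G\|+\|GT^jG\|\le\frac C{(1+j)^2}.
\end{gathered}
\end{equation}
The same bounds hold for $S$. For $l\le n$, write
\[
T^l-S^l=\tau\sum_{j<l}(T^jG)\,M\,(GS^{l-1-j}).
\]
For $j<l/2$, the first factors have bounded partial sums. The last factors have norm $O(1/l)$ and successive differences $O(1/l^2)$. Summation by parts bounds this part by $C\tau/l$. For $j\ge l/2$, exchange the roles of the two factors. Hence $\|T^l-S^l\|\le C\tau/l$.

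By \eqref{eq:step1}, $m_\ex$ is bounded away from zero, so $0<m\le(1+C\tau)m_\ex$. For $j\le n$, the kernel of $T^j$ is therefore at most $C$ times that of $S^j$. This bounds the Hilbert--Schmidt norm of $T^j$ whenever $j/n$ is bounded away from zero. By factorisation it also bounds the trace norm. The first claim now follows from
\[
T^n-S^n=T^l(T^{n-l}-S^{n-l})+(T^l-S^l)S^{n-l},\qquad l=\lfloor n/2\rfloor .
\]

Telescoping twice and using cyclicity, the remainder in the second claim equals
\[
\tau^2\sum_{j=0}^{n-2}(n-1-j)\Tr\big[\Pi M(GT^jG)M(GS^{n-2-j}G)\big].
\]
One of the two exponents is at least $(n-2)/2$. Splitting that power into three comparable parts and using \eqref{eq:smooth}, we see that the corresponding bracket has trace norm $O(n^{-2})$. The operator norms of the other bracket have a bounded sum over $j$. The remainder is thus $O(\tau^2/n)$.
\end{proof}

\begin{lemma}\label{lem:cov}
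With $K=K_{\beta-\tau}$,
\begin{align}
\sum_{a<b}E\int\Cov_B(I_a,I_b)K(x+z,x)\,dx&=\tau^3Z\int Q\varrho+O(\tau^{4-\eps}),\label{eq:cov}\\
E\int Q_\tau(x)K(x+z,x)\,dx&=Z\int Q\varrho+O(\tau^{1-\eps}).\label{eq:tamed}
\end{align}
\end{lemma}

\begin{proof}
Fix $a\ne b$. For $\mathbf z=(z_1,z_2,z_3)$ put
\[
J(\mathbf z)=\int f_a(x+z_1)\cdot\Lambda f_b(x+z_2)\,K(x+z_3,x)\,dx .
\]
We first show that, for small $h=|\mathbf z|$,
\begin{equation}\label{eq:J}
|J(\mathbf z)+J(-\mathbf z)-2J(0)|\le Ch^{2-\eps}.
\end{equation}
Suppose that $a,b$ are not parallel, and use $r_a,r_b$ as coordinates. Write each shifted factor as its unshifted value plus an increment. The increments of $\nabla g$ are $O(h^{1-\eps})$ in $L^1(\T)$, and those of $K$ are uniformly $O(h)$. Terms with at least two increments are therefore $O(h^{2-\eps})$.

The terms with one increment combine into second differences. The second difference of $K$ is handled by \eqref{eq:second} and Lemma~\ref{lem:hardy}. For that of $f_a$, choose a shift $e=O(h)$ which changes $r_a$ as $z_1$ does and leaves $r_b$ fixed. After a change of variables, the term becomes
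\[
-\int(f_a(x+e)-f_a(x))\cdot\Lambda f_b(x)\,\big(K(x+e,x+e)-K(x,x)\big)\,dx=O(h^{2-\eps}).
\]
The second difference of $f_b$ is treated in the same way.

If $a,b$ are parallel, insert a smooth partition of unity in $x$ which separates the two singular sets. On each piece, for small $h$, one force may be replaced by a smooth function. The same argument then applies, with that function and the cut-off grouped with $K(x,x)$ in the change of variables. This proves \eqref{eq:J}.

Let $\tilde B$ be an independent copy of $B$, and set
\[
\mathbf z=\sqrt\tau\big(s\xi+B_s,\ s'\xi+\vartheta B_{s'}+\sqrt{1-\vartheta^2}\tilde B_{s'},\ \xi\big).
\]
Gaussian integration by parts along this interpolation gives
\begin{equation}\label{eq:interp}
E\int\Cov_B(I_a,I_b)K(x+z,x)\,dx=2\tau^3\int_{[0,1]^3}(s\wedge s'-ss')\,EJ(\mathbf z)\,d\vartheta\,ds\,ds'.
\end{equation}
The underlying covariance identity extends from smooth functions to $V_a,V_b\in W^{1,1}(\Omega)$ by approximation. Indeed, for distinct $s,s'\in(0,1)$ the two evaluation points have a joint density which is bounded uniformly in $\vartheta$.

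The integral defining $J$, with absolute values inserted, has a uniformly bounded second moment. For non-parallel interactions it is bounded. For $a=(i,\nu)$ and $b=(i,\nu')$ it is at most $C/|R_{\nu'}-R_\nu+(z_1-z_2)_i|$, where $R_\nu\ne R_{\nu'}$ and $(z_1-z_2)_i$ is a centred isotropic Gaussian. This justifies Fubini's theorem. It also shows that shifts too large for \eqref{eq:J} contribute an exponentially small amount.

Since $\mathbf z$ is symmetric, \eqref{eq:J} gives $EJ(\mathbf z)=J(0)+O(\tau^{1-\eps})$. Now \eqref{eq:cov} follows from \eqref{eq:interp}, the identity $\iint(s\wedge s'-ss')\,ds\,ds'=1/12$, and $K=K_\beta+O(\tau)$.

In \eqref{eq:tamed}, the symmetry of $z$, \eqref{eq:second} and Lemma~\ref{lem:hardy} allow us to replace $K(x+z,x)$ by $Z\varrho(x)$. Next,
\[
f_a\cdot\Lambda f_b-f_a^\tau\cdot\Lambda f_b^\tau=(f_a-f_a^\tau)\cdot\Lambda f_b+f_a^\tau\cdot\Lambda(f_b-f_b^\tau).
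\]
The difference $f_a-f_a^\tau$ is odd in $r_a$ and bounded by $Cw_a^2|r_a|^{-2}$. Its integral in $r_a$ against a Lipschitz function is thus at most $C\int_\T w_a^2|r_a|^{-1}dr_a\le C\tau\log(1/\tau)$. This settles non-parallel interactions. For parallel ones, use the partition of unity again: away from $\{r_a=0\}$, $f_a^\tau$ is uniformly Lipschitz and differs from $f_a$ by $O(\tau)$.
\end{proof}

We turn to the local actions. Let $\mathbb W_{x,x'}$ be the unnormalised Brownian bridge measure on $\Omega$ over $[0,\beta]$. Define
\[
\mu=\frac1{Z|\Sigma|}\sum_\pi\chi(\pi)\int_\Omega e^{-\int_0^\beta V(X_t)dt}\,\mathbb W_{x,\pi x}\,dx,\qquad \E=\sum_a\sum_{j<n}\E_{a,j}.
\]
The signed measure $\mu$ has total mass one. Since $U$ is $\Sigma$-invariant, $Z_n^\phi/Z=\mu(e^{-\E})$.

\begin{lemma}\label{lem:variance}
Under A-\ref{as:profile},
\[
\mu(\E^2)=2\gamma\beta\tau^{3/2}\sum_aq_a^2\lambda_a^{1/2}\rho_a(0)+O(\tau^{2-\eps}).
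\]
\end{lemma}

\begin{proof}
For a real $\Sigma$-invariant $A\in L^2(\Omega)$, let
\[
c_A(t)=Z^{-1}\sum_je^{-(\beta-t)E_j}(A\psi_j,e^{-tH}A\psi_j).
\]
Then $c_A(t)=c_A(\beta-t)$ and $\mu(A(X_s)A(X_{s'}))=c_A(|s-s'|)$. Put $Y=U-V$. Expanding the square and using polarisation gives
\begin{equation}\label{eq:var}
\mu(\E^2)=\beta\Big(\tau\sum_{j<n}c_U(j\tau)-\int_0^\beta c_U\,dt\Big)+2\beta\int_0^{\beta/2}c_Y\,dt .
\end{equation}
For $t\le\beta/2$, now write $z=\sqrt t\xi$, and let $z_a$ be the resulting shift of $r_a$. Lemmas~\ref{lem:step} and~\ref{lem:reg} give
\begin{equation}\label{eq:cA}
c_A(t)=E\int A(x)A(x+z)\varrho_t(x,\xi)\,dx,\qquad \varrho_t=\varrho(x)+O(\sqrt t\jx),
\end{equation}
where $\varrho_t=m_\ex K_{\beta-t}(x+z,x)/Z$ and $m_\ex$ is taken with time step $t$.

\emph{Step 1: the term $c_Y$.} Even with the weight $\jx$, the law of $z_a$ on $\T$ has a density bounded by $Ct^{-3/2}$, and bounded uniformly in $t$ away from the origin. By \eqref{eq:y}, products of two different interactions therefore contribute $O(\tau^2)$ to $c_Y(t)$. For non-parallel interactions the integral factorises. For parallel ones, either $z_a$ is bounded away from $0$, or one factor is $O(\tau^2)$ at every point.

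The diagonal terms are bounded, with the weight $\jx$, by
\[
C\min\big(\|y_a\|^2,\ t^{-3/2}\|y_a\|_{L^1}^2\big)\le C\tau^2(t+\tau)^{-3/2}.
\]
Replacing $\varrho_t$ by $\varrho$ thus changes $\int c_Y\,dt$ by $O(\tau^2\log(1/\tau))$. Replacing $\rho_a(r)$ by $\rho_a(0)$ costs $O(\tau^2)$, because $\int|r||y_a|\le C\tau^{3/2}$ and $\|\int_0^\beta P_t|y_a|\,dt\|_\infty\le C\sqrt\tau$. Finally, the kernel of $\int_0^{\beta/2}P_t\,dt$ is $(4\pi\lambda_a|r|)^{-1}+O(1)$. Scaling and Plancherel's theorem give
\begin{equation}\label{eq:cY}
\int_0^{\beta/2}c_Y\,dt=\tau^{3/2}\sum_a\frac{q_a^2\lambda_a^{1/2}\rho_a(0)}{(2\pi)^3}\int\frac{|\hat\eta|^2}{|k|^2}\,dk+O(\tau^{2-\eps}).
\end{equation}

\emph{Step 2: short-time behaviour of $c_U$.} Set $\Gamma(t)=c_U(0)-c_U(t)$. By symmetry of the kernels,
\[
\Gamma(t)=\tfrac12E\int(U(x+z)-U(x))^2\varrho_t\,dx .
\]
Put $h=|z|+\sqrt\tau$ and $d_a(r)=g_a(r+z_a)-g_a(r)$. We have $|d_a|\le C(|r|^{-1}+|r+z_a|^{-1})$ everywhere, and $|d_a|\le Ch|r|^{-2}$ for $|r|\ge3h$. Consequently
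\[
\int_\T(|d_a|+d_a^2)\,dr\le Ch,\qquad \int_\T|r|\,d_a^2\,dr\le Ch^{2-\eps}.
\]
Thus replacing $\varrho_t$ by $\varrho$, and $\rho_a(r)$ by $\rho_a(0)$ in the diagonal terms, costs $O((t+\tau)^{1-\eps})$. The cross terms are $O(h^2)$. This follows by factorisation in the non-parallel case. In the parallel case, one factor is $O(h)$ at every point if $h$ is small, and the bound is trivial otherwise.

The integral $\int_\T d_a^2$ differs by $O(h^2)$ from the corresponding integral over $\R^3$ for $\ell_a^{-1}\phi(\cdot/\ell_a)$. Indeed, for small $h$ the two increments differ by $O(h)$ on $|r|<L/4$, and both integrals over the remaining regions are $O(h^2)$. For other $h$ both integrals are $O(h)=O(h^2)$. Plancherel's theorem now yields
\begin{equation}\label{eq:Gamma}
\Gamma(t)=\Gamma_0(t)+O((t+\tau)^{1-\eps}),
\end{equation}
where
\[
\Gamma_0(t)=\sum_a\frac{q_a^2\ell_a\rho_a(0)}{(2\pi)^3}\int|\hat\phi|^2\big(1-e^{-|k|^2t/\tau}\big)\,dk .
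\]

\emph{Step 3: derivatives.} For every integer $i\ge1$ and $\tau\le t\le\beta/2$, we claim that
\begin{equation}\label{eq:der}
|\Gamma^{(i)}(t)|+|\Gamma_0^{(i)}(t)|\le C_i\,t^{1/2-i}.
\end{equation}
For $\Gamma_0$ this follows from $|\hat\phi|\le4\pi|k|^{-2}+C$. For $\Gamma$, cap each Coulomb singularity at distance $\sqrt t$. This gives $U=U'+U''$ with $\|U'\|^2\le C\sqrt t$ and $\|U''\|_{H^1}^2\le C/\sqrt t$, where $Y$ is included in $U'$. With $\bar H=H+c_0$, the spectral theorem gives
\[
(U\psi_j,\bar H^ie^{-t\bar H}U\psi_j)\le Ct^{-i}\big(\|U'\psi_j\|^2+t\|U''\psi_j\|_{H^1}^2\big).
\]
By Lemma~\ref{lem:reg}, this is at most $t^{1/2-i}$ times a polynomial in $E_j+c_0$. Termwise differentiation of $c_U$ proves \eqref{eq:der}.

Put $v=\Gamma-\Gamma_0$. With suprema taken over $[t,2t]$, the Landau--Kolmogorov inequality reads
\[
t^2\sup|v''|\le C\sup|v|+C(\sup|v|)^{1-2/i}\big(t^i\sup|v^{(i)}|\big)^{2/i}.
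\]
Taking $i$ large and using \eqref{eq:Gamma} and \eqref{eq:der}, we obtain $|v''(t)|\le Ct^{-1-\eps}$ on $[\tau,\beta/4]$.

\emph{Step 4: the trapezoidal rule.} Let
\[
\mathsf e_j(u)=\tfrac\tau2\big(u(j\tau)+u((j+1)\tau)\big)-\int_{j\tau}^{(j+1)\tau}u\,dt .
\]
It is bounded by $\tau^3$ times the supremum of $|u''|$ on that interval. By the symmetry of $c_U$ and \eqref{eq:der}, the bracket in \eqref{eq:var} equals $-2\sum_{j<\lfloor n/4\rfloor}\mathsf e_j(\Gamma)+O(\tau^2)$. Step 3, and \eqref{eq:Gamma} for $j=0$, give $\sum_{j<\lfloor n/4\rfloor}|\mathsf e_j(v)|\le C\tau^{2-\eps}$. The bound on $\Gamma_0''$ holds for all $t\ge\tau$, so $\sum_{j\ge\lfloor n/4\rfloor}|\mathsf e_j(\Gamma_0)|\le C\tau^2$.

For $u(t)=e^{-st/\tau}$, the terms $\mathsf e_j(u)$ are non-negative and sum to $\tau\mathcal L(s)$. The bracket in \eqref{eq:var} is therefore
\[
2\tau^{3/2}\sum_a\frac{q_a^2\lambda_a^{1/2}\rho_a(0)}{(2\pi)^3}\int|\hat\phi|^2\mathcal L(|k|^2)\,dk+O(\tau^{2-\eps}).
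\]
Together with \eqref{eq:cY}, this proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm:pp} and \ref{thm:cor}]
The trace-norm bounds are contained in Lemma~\ref{lem:power}. With $z=\sqrt\tau\xi$,
\[
\Tr\Pi DS^{n-1}=E\int(m-m_\ex)(x,\xi)\,K_{\beta-\tau}(x+z,x)\,dx .
\]
For $T_\pp$, \eqref{eq:exp1} and \eqref{eq:cov} show that this is $-\tau^3Z\int Q\varrho+O(\tau^{4-\eps})$. For $T_\co$, \eqref{eq:exp2}, the symmetry of $K_{\beta-\tau}$ and \eqref{eq:tamed} cancel the leading term. Lemma~\ref{lem:power} now gives \eqref{eq:pp} and Theorem~\ref{thm:cor}.

It remains to prove sharpness. Let $p_t$ be the kernel of $e^{-tH_0}$. By \eqref{eq:step1}, the kernel of $e^{-tH}$ is $(1+O(\sqrt t))p_t$. Hence
\begin{equation}\label{eq:small}
\frac{K_t(x,x)}{p_t(0)}\longrightarrow\frac1{|\Sigma|}\sum_{\pi:\,\pi x=x}\chi(\pi)\qquad(t\to0),
\end{equation}
with a bound uniform in $x$. Thus $\varrho\to|\Omega|^{-1}$ boundedly and almost everywhere as $\beta\to0$.

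Non-parallel interactions contribute zero to $\int Q\,dx$, since $\int_\T\nabla g=0$. For parallel ones, use $\int_\T\nabla g(r-R)\cdot\nabla g(r-R')\,dr=4\pi g(R-R')$. It follows that
\[
\lim_{\beta\to0}\int Q\varrho=\frac{2\pi}{3L^3}\Big(\sum_i\lambda_ie_i^2\Big)\sum_{\nu<\nu'}e'_\nu e'_{\nu'}g(R_\nu-R_{\nu'}).
\]
By Lemma~\ref{lem:reg}, $Z\int Q\varrho=\sum_je^{-\beta E_j}\int Q\psi_j^2$ is real analytic in $\beta>0$. If the limit is non-zero, its zeros are isolated. Finally, $|Z_n^\pp-Z|\le\|T_\pp^n-e^{-\beta H}\|_\tr$, so the order is then exact in trace norm as well.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:local}]
Since $y_a$ is even, \eqref{eq:cusp} and \eqref{eq:y} give
\begin{align*}
\mu(\E)&=\beta\sum_aq_a\int_\T y_a\rho_a\,dr\\
&=\beta\sum_a\rho_a(0)\Big(q_a\lambda_a\tau\alpha_1+q_a^2\lambda_a^{1/2}\tau^{3/2}\int|r|\eta\,dr\Big)+O(\tau^{2-\eps}).
\end{align*}
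In view of Lemma~\ref{lem:variance}, it suffices to bound the remainder in the expansion $\mu(e^{-\E})\approx1-\mu(\E)+\frac12\mu(\E^2)$.

Let $\mu^+$ be the probability measure obtained by taking all species to be bosonic. Then $|\mu|\le C\mu^+$. Split $[0,\beta]$ at $\lfloor n/2\rfloor\tau$. On either part, the law of the path under $\mu^+$ has density at most $Ce^{-\int V}$ with respect to stationary Brownian motion, because the kernel over the other part is bounded. By \eqref{eq:step1}, this density has moments of all orders.

In case (a) of A-\ref{as:profile}, put $\E'=\E$ and $\mathcal R=0$. In case (b), let $\E'$ correspond to the profile $\min(1,1/|r|)$, and put $\mathcal R=\E-\E'\ge0$. Lemmas~\ref{lem:tail} and~\ref{lem:rem}, with H\"older's inequality, give
\[
\mu^+\big(e^{|\E'|/(C\delta)}\big)\le C,\qquad
\mu^+\big(\mathcal R^pe^{|\E'|}\big)\le C\tau^{(p+1)/2-\eps}\quad(2\le p<3).
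\]
Lemma~\ref{lem:variance}, applied to $\mu^+$ and $\E'$, gives $\mu^+(\E'^2)\le C\tau^{3/2}$. The event $|\E'|>\tau^{1/2-\eps}$ has probability smaller than every power of $\tau$. Hence
\[
\mu^+\big(|\E'|^pe^{|\E'|}\big)\le C\tau^{(p-2)(1/2-\eps)}\mu^+(\E'^2)+C\tau^2\le C\tau^{(p+1)/2-\eps}.
\]
For $2\le p\le3$ and real $u$, one has $|e^{-u}-1+u-u^2/2|\le|u|^pe^{\max(-u,0)}$. Since $\max(-\E,0)\le|\E'|$, taking $p$ close to $3$ shows that the remainder is $O(\tau^{2-\eps})$.

For the last assertion, suppose that $K_\beta(x,x)=0$. Then $\psi_j(x)=0$ for all $j$, so $K_t(x,x)=0$ for all $t$. For almost every $x$ with $r_a(x)=0$, the only permutations fixing $x$ are the identity and possibly the transposition of the pair $a$. Unless $a$ is a pair of identical fermions, the limit in \eqref{eq:small} is positive. Thus $\varrho>0$ almost everywhere on $\{r_a=0\}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:local}]
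For (i),
\[
\alpha_1=4\pi\int_0^\infty\big(-re^{-r^2}+\sqrt\pi\, r^2\operatorname{erfc}r\big)dr=4\pi\big(-\tfrac12+\tfrac13\big).
\]
For (ii), use $\mathcal L(s)=\sum_{j\ge1}2s/(s^2+4\pi^2j^2)$ to obtain
\[
\alpha_2=4\int_0^\infty s^{-3/2}\mathcal L(s)\,ds=4\sqrt2\,\pi\sum_{j\ge1}(2\pi j)^{-3/2}=\frac{2\zeta(3/2)}{\sqrt\pi}.
\]
For (iii), $\hat\eta(k)=-4\pi|k|^2/(|k|^4+4\kappa^4)$, so $\alpha_1=0$. Direct integration gives $\int|r|\eta=2\pi/\kappa^3$ and $(2\pi)^{-3}\int|\hat\eta|^2|k|^{-2}dk=\pi/(4\kappa^3)$. Therefore
\[
\alpha_2=-\frac{7\pi}{4\kappa^3}+8\int_0^\infty\frac{\mathcal L(s^2)}{s^2}\Big(1+\frac{s^4}{4\kappa^4}\Big)^{-2}ds .
\]
This is continuous and strictly increasing in $\kappa$, with limits $-\infty$ and $2\zeta(3/2)/\sqrt\pi$. It has exactly one zero, and Theorem~\ref{thm:local} completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Barker} J. A. Barker, A quantum-statistical Monte Carlo method; path integrals with boundary conditions, \emph{J. Chem. Phys.} 70 (1979), 2914--2918.
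\bibitem{Becker} S. Becker, N. Galke, R. Salzmann and L. van Luijk, Convergence rates for the Trotter splitting for unbounded operators, arXiv:2407.04045.
\bibitem{Bohme} M. B\"ohme, Zh. A. Moldabekov, J. Vorberger and T. Dornheim, Ab initio path integral Monte Carlo simulations of hydrogen snapshots at warm dense matter conditions, arXiv:2207.14716.
\bibitem{Burgarth} D. Burgarth, P. Facchi, A. Hahn, M. Johnsson and K. Yuasa, Strong error bounds for Trotter and Strang-splittings and their implications for quantum chemistry, arXiv:2312.08044.
\bibitem{Ceperley} D. M. Ceperley, Path integrals in the theory of condensed helium, \emph{Rev. Mod. Phys.} 67 (1995), 279--355.
\bibitem{Dornheim} T. Dornheim et al., Unraveling electronic correlations in warm dense quantum plasmas, arXiv:2402.19113.
\bibitem{Filinov} A. V. Filinov et al., Temperature-dependent quantum pair potentials and their application to dense partially ionized hydrogen plasmas, arXiv:cond-mat/0310665.
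\bibitem{HHS} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and T. \O stergaard S\o rensen, Electron wavefunctions and densities for atoms, \emph{Ann. Henri Poincar\'e} 2 (2001), 77--100.
\bibitem{HJK} M. Hutzenthaler, A. Jentzen and P. E. Kloeden, Strong convergence of an explicit numerical method for SDEs with nonglobally Lipschitz continuous coefficients, \emph{Ann. Appl. Probab.} 22 (2012), 1611--1641.
\bibitem{IT98} T. Ichinose and H. Tamura, Error bound in trace norm for Trotter--Kato product formula of Gibbs semigroups, \emph{Asymptot. Anal.} 17 (1998), 239--266.
\bibitem{IT06} T. Ichinose and H. Tamura, Exponential product approximation to the integral kernel of the Schr\"odinger semigroup and to the heat kernel of the Dirichlet Laplacian, \emph{J. Reine Angew. Math.} 592 (2006), 157--188.
\bibitem{ITsurvey} T. Ichinose and H. Tamura, Results on convergence in norm of exponential product formulas and pointwise of the corresponding integral kernels, arXiv:0905.3458.
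\bibitem{ITTZ} T. Ichinose, Hideo Tamura, Hiroshi Tamura and V. A. Zagrebnov, Note on the paper ``The norm convergence of the Trotter--Kato product formula with error bound'' by Ichinose and Tamura, \emph{Comm. Math. Phys.} 221 (2001), 499--510.
\bibitem{Kato} T. Kato, On the eigenfunctions of many-particle systems in quantum mechanics, \emph{Comm. Pure Appl. Math.} 10 (1957), 151--177.
\bibitem{Kazamaki} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.
\bibitem{Kelbg} G. Kelbg, Theorie des Quanten-Plasmas, \emph{Ann. Physik} 12 (1963), 219--224.
\bibitem{KS} C. Kumar and S. Sabanis, On Milstein approximations with varying coefficients: the case of super-linear diffusion coefficients, \emph{BIT} 59 (2019), 929--968.
\bibitem{Lepage} G. P. Lepage, How to renormalize the Schr\"odinger equation, arXiv:nucl-th/9706029.
\bibitem{Myrheim} J. Myrheim, Numerical path integration with Coulomb potential, arXiv:physics/0306168.
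\bibitem{Navot} I. Navot, An extension of the Euler--Maclaurin summation formula to functions with a branch singularity, \emph{J. Math. and Phys.} 40 (1961), 271--276.
\bibitem{PC} E. L. Pollock and D. M. Ceperley, Simulation of quantum many-body systems by path-integral methods, \emph{Phys. Rev. B} 30 (1984), 2555--2568.
\bibitem{Simon} B. Simon, Schr\"odinger semigroups, \emph{Bull. Amer. Math. Soc.} 7 (1982), 447--526.
\bibitem{TI} M. Takahashi and M. Imada, Monte Carlo calculation of quantum systems. II. Higher order correction, \emph{J. Phys. Soc. Japan} 53 (1984), 3765--3769.
\bibitem{YB} Y. Yan and D. Blume, Path integral Monte Carlo ground state approach: formalism, implementation, and applications, arXiv:1709.05496.
\bibitem{YZ} X. Ye and Z. Zhou, Optimal convergence rate of Lie--Trotter approximation for quantum thermal averages, arXiv:2309.05188.
\end{thebibliography}

\end{document}
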